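\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Onset of self-propulsion and its stability for an isotropic chemically active particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Michelin--Lauga--Bartolo model of a spherical particle or drop that emits a solute uniformly into an unbounded Stokes fluid and is driven by the surface gradient of this solute. Simulations and matched asymptotics predict stable spontaneous swimming when the P\'eclet number $P$ passes $4$. We prove this prediction. We first show that traveling waves bifurcate from the state of rest at $P=4$, with speed linear in $P-4$, and that traveling waves exist for every $P\in(4,15/2]$. We then find the eigenvalues that govern the small waves, which emerge from the edge of the essential spectrum. Finally, we prove that these waves are nonlinearly asymptotically stable, up to a change of direction, under small three-dimensional perturbations in an unweighted Sobolev space.
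\end{abstract}

\section{Introduction}

A small drop that slowly dissolves in a surfactant solution can swim, although neither its shape nor its chemistry distinguishes a front from a back \cite{Izri}, \cite{Mic}. The accepted explanation is a feedback loop. Gradients of a solute along the surface drive a flow, and the flow reinforces these gradients by advection. When advection is strong enough relative to diffusion, the body leaves the state of rest and moves along a straight line at constant speed. The two regimes correspond to stationary solutions and to traveling waves.

The reference model for this phenomenon was proposed by Michelin, Lauga and Bartolo \cite{MLB}; related models of drops go back to \cite{RRV}. Its only parameter is the P\'eclet number $P$. It was found in \cite{MLB} that rest is linearly unstable for $P>4$, and steady swimming was observed there in simulations. Matched asymptotic expansions give the speed $(P-4)/16$ near the threshold, in place of the usual square root law \cite{MM1}, \cite{MM2}, \cite{SYS}, \cite{Sch}. The closest work to ours is that of Peng and Schnitzer \cite{PS}. They formally derived an amplitude equation containing an integral over the history of the motion, and used it to study the stability of steady swimming. For large $P$, simulations show that swimming stops and that the dynamics eventually becomes chaotic \cite{MM2}, \cite{KK}. All these results on swimming are formal or numerical. To our knowledge, neither the existence nor the stability of a self-propelled solution of the model has been proved.

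We establish both, for particles and for drops. Theorem \ref{thm:local} constructs all small traveling waves and justifies the linear law for the speed. Theorem \ref{thm:global} gives a traveling wave for each $P\in(4,15/2]$, and for each $P\in(4,25/2]$ in the case of a Marangoni drop, so it goes beyond the weakly nonlinear regime. Theorem \ref{thm:spec} proves spectral stability of a wave with small velocity $V$ and gives the asymptotic formula \eqref{lambda} for a pair of eigenvalues of order $|V|^2$. The main result, Theorem \ref{thm:main}, is the nonlinear asymptotic stability of these waves. It requires neither symmetry nor exponential localization of the perturbation.

Our strategy comes from the work of Rybalko and Berlyand \cite{RB} on a free boundary model of cell motility. They parametrize the waves by their velocity and differentiate this family to obtain exact Jordan chains of the linearized operator. They then split these chains off and compute what remains of the critical spectrum as $V\to0$. The outcome is expressed through the derivative of the control parameter along the branch. Here the same differentiation gives the identities \eqref{exact}. The first of them places a critical eigenvalue exactly at zero, which no finite expansion could do. The second links stability with the direction of the bifurcation.

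Two obstacles are absent in \cite{RB}, where the domain is bounded. First, at the threshold the critical mode does not decay at infinity and zero belongs to the essential spectrum. The steady problem is not twice differentiable at $V=0$, and neither the Crandall--Rabinowitz theorem nor a center manifold reduction applies. Second, the body leaves an infinite wake, and a perturbation that is not localized keeps steering it for all time.

We proceed as follows. The part of the flow that carries the velocity $V$ is a potential flow. We remove it by an exponential substitution, which turns the transport operator into a small perturbation of $|V|^2/4-\Delta$, uniformly in $V$. This replaces asymptotic matching and opens a spectral gap, as exponential weights do in \cite{Sat}. Next we reduce the spectral problem to the surface of the body, and then to two scalar functions, which we expand in $|V|$ and $\sqrt{\lambda+|V|^2/4}$ simultaneously. In the nonlinear problem we subtract a solution of a drift--diffusion equation in the whole space. The remainder is exponentially localized ahead of the body and is driven by a force that is integrable in time.

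\section{The model}

Let $D=\{x\in\R^3;\ r=|x|>1\}$, $S=\partial D$, $n=x/r$ and $D_R=D\cap\{r<R\}$. In the frame of the particle, the concentration $c$ and the fluid velocity $v$ satisfy
\begin{equation}\label{conc}
\partial_tc+v\cdot\nabla c=\Delta c\ \text{ in }D,\qquad \partial_rc=-1\ \text{ on }S,\qquad c\to0\ \text{ as }r\to\infty,
\end{equation}
\begin{equation}\label{stokes}
\Delta v=\nabla p,\ \ \dv v=0\ \text{ in }D,\qquad v=P\nabla_Sc\ \text{ on }S,\qquad v\to-V\ \text{ as }r\to\infty.
\end{equation}
The velocity $V(t)$ of the particle is determined by the condition of zero total force. The torque vanishes automatically. We use the diffusive time scale, so the velocities in \cite{MLB} are ours divided by $P$.

Problem \eqref{stokes} has a classical explicit solution. For a function $g$ on $S$ let $g_l$ be its spherical harmonic component of degree $l$, and put
\[
U[g]=-\frac1{2\pi}\int_Sg\,n\,dS,\qquad \Pi g=\sum_{l\ge2}g_l,\qquad \T g=(U[g],\Pi g).
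\]
These operators act on functions in $D$ through their traces. Note that $U[W\cdot n]=-\frac23W$ for $W\in\R^3$. The solution is
\begin{equation}\label{flow}
v=\V(V,h):=-\nabla\Phi_V+\B h,\qquad (V,h)=P\,\T c,
\end{equation}
where
\begin{equation}\label{defB}
\Phi_V=\Bigl(1+\frac1{2r^3}\Bigr)V\cdot x,\qquad \B h=\curl\Bigl(\frac{r^2-1}2\,\nabla G\times x\Bigr),\qquad G=\sum_{l\ge2}\beta_lr^{-l-1}h_l,
\end{equation}
and $\beta_l=1$. A spherical drop with viscosity ratio $\eta$, on which both Marangoni stress and phoretic slip act with mobility ratio $M$, leads to the same formulas with
$\beta_l=\frac{(2+3\eta)(1+M(2l+1))}{(1+\eta)(1+3M)(2l+1)}$, see \cite{MM2}. To cover all these cases we study \eqref{conc}, \eqref{flow} under the assumption
\begin{equation}\label{beta}
\beta_l=\beta'+\frac{\beta''}{2l+1}\quad(l\ge2),\qquad \beta',\beta''\ge0,\qquad 0<\beta_2\le1.
\end{equation}
A pure Marangoni drop ($M=0$) has $\beta_2\le3/5$.

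The function $\Phi_V$ is harmonic, with $\partial_r\Phi_V=0$ and $\Phi_V=\frac32V\cdot n$ on $S$. The field \eqref{flow} is divergence free and tangent to $S$. With $\beta_1=1$, its radial component is
\begin{equation}\label{vr}
v\cdot n=P\sum_{l\ge1}\beta_lm_l(r)\,c_l|_S,\qquad m_1=\tfrac23(1-r^{-3}),\qquad m_l=\tfrac{l(l+1)}2(r^{-l}-r^{-l-2})\quad(l\ge2).
\end{equation}
Let $\mathcal Y=\Pi H^{5/4}(S)$, with the norm $\|h\|^2=\sum l^{5/2}\|h_l\|_{L^2(S)}^2$, and let $\mathcal Z=\R^3\times\mathcal Y$. Then $\T:H^{7/4}(D_2)\to\mathcal Z$ is bounded. Summation over harmonics gives $\|\B h\|_{H^j(D)}\le C\|h\|_{H^{j+1/2}(S)}$ for $j=0,1$. Interpolating, and using $H^{3/4}(D)\subset L^4(D)$ and the geometric convergence of the series for $r\ge2$, we get
\begin{equation}\label{Bbound}
\|\B h\|_{4}+\sup_{r\ge2}r^2|\B h|\le C\|h\|.
\end{equation}
Here $\|\cdot\|_q$ is the norm of $L^q$. Unless stated otherwise, $C$ depends only on $\beta',\beta''$.

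A \emph{steady solution} is a time independent solution $c\in H^2_{\rm loc}(\overline D)$ of \eqref{conc}, \eqref{flow}. It is a \emph{traveling wave} if $V\ne0$. The problem is invariant under the group $O(3)$.

\section{Linear stability of the radial stationary solution}

For every $P$ there is the stationary solution $c=1/r$, $v=0$. By \eqref{vr}, the operator linearized around it is
\[
\A_{\rm ss}w=\Delta w+Pr^{-2}\sum_{l\ge1}\beta_lm_l(r)\,w_l|_S.
\]
It acts in $L^2(D)$, with domain $H^2_N=\{w\in H^2(D);\ \partial_rw=0\text{ on }S\}$.

We begin with estimates for the underlying Neumann problem. Let $\Sigma$ be the closed sector $|\arg\kappa|\le17\pi/36$, including $\kappa=0$. For $\kappa\in\Sigma$ let $E_\kappa$ be the space of $a\in L^6(D)$ with finite norm
\[
\|a\|_{E_\kappa}=\|\nabla a\|_{H^1}+|\kappa|\,\|a\|_2,
\]
the last term being omitted if $\kappa=0$. By the Hardy and Sobolev inequalities this norm controls $\|a/r\|_2$, $\|\nabla a\|_4$ and $\|a\|_{H^2(D_2)}$. We write $a=R_\kappa F+N_\kappa f$ for the solution in $E_\kappa$ of
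\[
(\kappa^2-\Delta)a=F\ \text{ in }D,\qquad -\partial_ra=f\ \text{ on }S.
\]

\begin{lem}\label{lem:R}
If $\kappa\in\Sigma$ and $|\kappa|\le1$, then $\|N_\kappa f\|_{E_\kappa}\le C\|f\|_{H^{1/2}(S)}$ and
\begin{equation}\label{Rbound}
\|R_\kappa F\|_{E_\kappa}\le C\min\bigl\{\|rF\|_2,\ \ |\kappa|^{-1}\|F\|_2,\ \ |\kappa|^{-1/2}\|r^2F\|_\infty\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Since $|\arg\kappa^2|\le17\pi/18$, the modulus of $\int_D(|\nabla a|^2+\kappa^2|a|^2)$ is at least $C^{-1}(\|\nabla a\|_2^2+|\kappa|^2\|a\|_2^2)$. We apply the Lax--Milgram theorem, the Hardy and trace inequalities, and the elliptic estimate
$\|\nabla^2a\|_2\le C(\|\Delta a\|_2+\|\partial_ra\|_{H^{1/2}(S)}+\|\nabla a\|_2)$.
This gives the bound for $N_\kappa$ and the first two bounds in \eqref{Rbound}. For the third, use the first on the part of $F$ in $r<1/|\kappa|$ and the second on the rest.
\end{proof}

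If $Y$ is a spherical harmonic of degree $l$, then $N_\kappa Y=\psi_l(r,\kappa)Y$, where $\psi_l(r,0)=r^{-l-1}/(l+1)$ and
\begin{equation}\label{psi}
\psi_0(r,\kappa)=\frac{e^{-\kappa(r-1)}}{(1+\kappa)r},\qquad \psi_1(r,\kappa)=\frac{(1+\kappa r)e^{-\kappa(r-1)}}{(2+2\kappa+\kappa^2)r^2}.
\end{equation}
Green's formula gives
\begin{equation}\label{recip}
\int_S(R_\kappa F)\,Y\,dS=\int_DF\,\psi_l(r,\kappa)Y\,dx.
\end{equation}
For $0\le k\le1$ we have $0<-\psi_0'(r,k)\le r^{-2}$, with equality on the right if $k=0$. We define
\begin{equation}\label{mu}
\mu_l(k,\kappa)=\beta_l\int_1^\infty m_l(r)\,|\psi_0'(r,k)|\,\psi_l(r,\kappa)\,r^2\,dr,\qquad l\ge1.
\end{equation}
Direct integration gives $\mu_1(0,0)=\frac14$ and $\mu_l(0,0)=\frac{\beta_l}{4(l+1)}\le\frac{\beta_2}{12}$ for $l\ge2$.

\begin{lem}\label{lem:mu}
{\rm(i)} If $\kappa\in\Sigma\setminus\{0\}$ and $\re\kappa^2\ge0$, then $|\mu_l(0,\kappa)|<\mu_l(0,0)$ for all $l\ge1$.

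{\rm(ii)} If $\kappa\in\Sigma$, $|\kappa|\le1$ and $l\ge2$, then $|\mu_l(k,\kappa)|\le\beta_2/12+C|\kappa|$.
\end{lem}

\begin{proof}
(i) The function $\zeta=r^{l+1}\psi_l$ decays exponentially and solves $\zeta''-2l\zeta'/r=\kappa^2\zeta$. Hence
\[
\bigl(r^{-2l}(|\zeta|^2)'\bigr)'=2r^{-2l}\bigl(|\zeta'|^2+\re\kappa^2\,|\zeta|^2\bigr).
\]
Integrating from $r$ to infinity we see that $(|\zeta|^2)'<0$. The boundary condition $(l+1)\zeta(1)-\zeta'(1)=1$, multiplied by $\overline{\zeta(1)}$, then gives $\re\zeta(1)>(l+1)|\zeta(1)|^2$. Thus $|\zeta|<1/(l+1)$, that is, $|\psi_l(r,\kappa)|<\psi_l(r,0)$. Since $m_l\ge0$, (i) follows.

(ii) We have $0\le\mu_l(k,0)\le\beta_2/12$. Let $\|Y\|_{L^2(S)}=1$. Since $N_\kappa Y-N_0Y=-\kappa^2R_\kappa N_0Y$ and $\|N_0Y\|_2\le Cl^{-3/2}$, Lemma \ref{lem:R} and Hardy's inequality give
$\int_1^\infty|\psi_l(r,\kappa)-\psi_l(r,0)|^2dr\le C|\kappa|^2l^{-3}$.
As $\int_1^\infty m_l^2\,dr\le Cl$, we obtain $|\mu_l(k,\kappa)-\mu_l(k,0)|\le C|\kappa|$.
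\end{proof}

The threshold in the next statement is that of \cite{MLB}. We need it in a form that includes complex $\lambda$.

\begin{thm}\label{thm:rest}
If $0\le P\le4$, every $\lambda\ne0$ with $\re\lambda\ge0$ belongs to the resolvent set of $\A_{\rm ss}$. If $P>4$, then $\A_{\rm ss}$ has a positive eigenvalue.
\end{thm}

\begin{proof}
Let $\lambda=\kappa^2$. By \eqref{recip}, the equation $(\lambda-\A_{\rm ss})w=F$ reduces to the equations
\[
(1-P\mu_l(0,\kappa))\,w_l|_S=(R_\kappa F)_l|_S,\qquad l\ge1.
\]
For $P\le4$, Lemma \ref{lem:mu} gives $|P\mu_1|<1$ and $|P\mu_l|\le1/3$ for $l\ge2$, which proves the first claim. By \eqref{psi}, $\mu_1(0,\kappa)$ is continuous for $\kappa\ge0$ and tends to zero as $\kappa\to+\infty$. So it takes the value $1/P$ when $P>4$.
\end{proof}

\section{Bifurcation of traveling waves from the state of rest}

We first solve the transport problem for a prescribed flow.

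\begin{lem}\label{lem:transport}
For every $(V,h)\in\mathcal Z$ there is a unique $c=c(V,h)\in H^2_{\rm loc}(\overline D)$ such that
\[
\V(V,h)\cdot\nabla c=\Delta c\ \text{ in }D,\qquad \partial_rc=-1\ \text{ on }S,\qquad c\to0\ \text{ as }r\to\infty.
\]
It satisfies $\|\nabla c\|_2+\|c\|_4+\|c\|_\infty\le C$, with $C$ independent of $(V,h)$. The map $(V,h)\mapsto\T c(V,h)$ is continuous and compact in $\mathcal Z$.
\end{lem}

\begin{proof}
Solve the problem in $D_R$ with $c=0$ on $r=R$, by the Lax--Milgram theorem. The drift term drops out when the equation is tested with a Lipschitz function of $c$ that vanishes at zero. Testing with $c$ and with $\min(c,0)$ gives $\|\nabla c\|_2\le C$ and $c\ge0$.

Test with $(c-\ell)_+$ for $\ell>0$, and use the trace embedding into $L^4(S)$. The area $A(\ell)$ of $S\cap\{c>\ell\}$ then satisfies $A(\ell')\le C(\ell'-\ell)^{-4}A(\ell)^3$ for $\ell'>\ell$. Stampacchia's iteration gives $c\le C$ on $S$, and the same test function gives $c\le C$ in $D_R$. Testing with $\min(c,\ell)$ gives $\|\nabla\min(c,\ell)\|_2^2\le4\pi\ell$. By Sobolev's inequality $|\{c>\ell\}|\le C\ell^{-3}$, and hence $\|c\|_4\le C$.

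Now let $R\to\infty$. The drift belongs to $L^4(D_2)$ and is bounded for $r\ge2$. Local elliptic estimates therefore give $c\to0$ at infinity, and a bound in $H^2_{\rm loc}(\overline D)$ that is uniform on bounded subsets of $\mathcal Z$. If $c$ and $\tilde c$ are two solutions, testing with the compactly supported functions $(c-\tilde c-\ell)_+$ shows that $c\le\tilde c$, so the solution is unique. Compactness follows from the compact embedding $H^{3/2}(S)\subset H^{5/4}(S)$. Continuity follows from the bounds and uniqueness.
\end{proof}

Steady solutions thus correspond to solutions of the equation
\begin{equation}\label{fixed}
(V,h)=P\,\T c(V,h)\qquad\text{in }\mathcal Z.
\end{equation}
To study it for small $(V,h)$, put
\[
k=|V|/2,\qquad \nu=k+\|h\|,\qquad a=e^{\Phi_V/2}c(V,h),\qquad \nabla^Vw=\nabla w-\tfrac12w\nabla\Phi_V.
\]
Since $\Phi_V$ is harmonic, we have
\begin{equation}\label{gauge}
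e^{\Phi_V/2}\bigl(\V(V,h)\cdot\nabla-\Delta\bigr)e^{-\Phi_V/2}=k^2-\Delta+\Q,\qquad \Q w=\B h\cdot\nabla^Vw+\bigl(\tfrac14|\nabla\Phi_V|^2-k^2\bigr)w.
\end{equation}
The last coefficient is $O(k^2r^{-3})$. So \eqref{Bbound} and the Hardy and Sobolev inequalities give, for $k\le1$,
\begin{equation}\label{Qbound}
\|r\Q w\|_2\le C(k^2+\|h\|)\|w\|_{E_\kappa},\qquad \Bigl|\int_D(\Q w)\,w\,dx\Bigr|\le C\nu\|\nabla w\|_2^2.
\end{equation}
From now on $\nu$ is small. For $\kappa\in\Sigma$ with $|\kappa|\le1$, the operator $R_\kappa\Q$ has norm $O(k^2+\|h\|)$ in $E_\kappa$. Therefore the solution operator
$\widetilde R_\kappa=(I+R_\kappa\Q)^{-1}R_\kappa$
of the homogeneous Neumann problem for $\kappa^2-\Delta+\Q$ also satisfies \eqref{Rbound}.

The central object of our analysis is the following operator in the complexification of $\mathcal Z$:
\begin{equation}\label{K}
K(\kappa)=\T_V\widetilde R_\kappa\mathcal G,\qquad \T_Vw=\T(e^{-\Phi_V/2}w),\qquad \mathcal G(W,h')=-\V(W,h')\cdot\nabla^Va.
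\end{equation}
Its blocks are denoted by $K_{ij}$, where the index $1$ refers to the vector component and $2$ to $\mathcal Y$. For $\kappa=0$ we use only $K_{12}$ and $K_{22}$. The next lemma shows in particular that \eqref{K} is well defined.

\begin{lem}\label{lem:a}
For small $\nu$ we have $a\in E_k$ and
\begin{equation}\label{aexp}
a=\psi_0(r,k)+\tfrac34\psi_1(r,k)\,V\cdot n+\hat a,\qquad \|\hat a\|_{E_k}\le C(k^2+\|h\|).
\end{equation}
If $V\ne0$, the map $(V',h')\mapsto e^{\Phi_V/2}c(V',h')\in H^2(D)$ is analytic near $(V,h)$, and the derivative of $\T c$ at $(V,h)$ is $K(k)$. If $V=0$, the same holds in $E_0$ for the dependence on $h$ alone.
\end{lem}

\begin{proof}
Formally, $(k^2-\Delta+\Q)a=0$ in $D$ and $-\partial_ra=e^{\frac34V\cdot n}$ on $S$. By \eqref{Qbound} this problem is coercive for the energy $\|\nabla a\|_2^2+k^2\|a\|_2^2$. Hence the approximations in $D_R$ from Lemma \ref{lem:transport}, multiplied by $e^{\Phi_V/2}$, have bounded energy, and $a$ is the unique solution of finite energy. That is,
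\begin{equation}\label{aformula}
a=(I+R_k\Q)^{-1}N_ke^{\frac34V\cdot n},
\end{equation}
and \eqref{aexp} follows from Lemma \ref{lem:R}.

For $e^{\Phi_V/2}c(V',h')$ the boundary condition is unchanged, and the operator acquires the extra term $\V(V'-V,h'-h)\cdot\nabla^V$. If $k>0$ and $(V',h')$ is close to $(V,h)$, the problem remains coercive, so the same identification applies. The extra term is linear in the increment and bounded from $H^2$ to $L^2$. The Neumann series gives analyticity and the formula for the derivative. If $V=V'=0$, the extra term obeys \eqref{Qbound} and the same argument works in $E_0$.
\end{proof}

\begin{lem}\label{lem:K2}
For small $\nu$ and $\kappa\in\Sigma$ with $|\kappa|\le1$,
\begin{equation}\label{K2}
\|K_{12}(\kappa)\|\le C\nu,\qquad \|K_{22}(\kappa)\|\le\beta_2/12+C(\nu+|\kappa|).
\end{equation}
Moreover,
\begin{equation}\label{Texp}
U[c(V,h)]=\tfrac14(1-|V|)V+O(k^3+\nu\|h\|),\qquad \|\Pi c(V,h)\|\le(\beta_2/12+C\nu)\|h\|+Ck^2.
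\end{equation}
\end{lem}

\begin{proof}
By \eqref{aexp} and \eqref{Bbound}, $\|r\B h'\cdot(\nabla^Va-\psi_0'(r,k)n)\|_2\le C\nu\|h'\|$. Also $e^{-\Phi_V/2}=1+O(k)$ in $C^2(S)$. Hence, by \eqref{vr} and \eqref{recip},
\[
K(\kappa)(0,h')=\T R_\kappa\bigl(|\psi_0'|\,\B h'\cdot n\bigr)+O(\nu\|h'\|)=\Bigl(0,\sum_{l\ge2}\mu_l(k,\kappa)h'_l\Bigr)+O(\nu\|h'\|).
\]
Now \eqref{K2} follows from Lemma \ref{lem:mu}(ii).

The blocks $K_{12}(k)$ and $K_{22}(k)$ are the derivatives of $\T c$ in $h$. So it suffices to prove \eqref{Texp} for $h=0$. In that case $\Q$ is multiplication by an even function of $x$. By \eqref{aformula}, the even part of $a$ is $\psi_0+O(k^2)$ and the odd part is $\frac34\psi_1V\cdot n+O(k^3)$, both in $E_k$. On $S$ we have $c=e^{-\frac34V\cdot n}a$. Thus in $H^{3/2}(S)$ the even part of $c$ is a constant plus $O(k^2)$, and the odd part is
\[
\tfrac34\bigl(\psi_1(1,k)-\psi_0(1,k)\bigr)V\cdot n+O(k^3)=-\tfrac38(1-2k)\,V\cdot n+O(k^3).
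\]
This gives \eqref{Texp}.
\end{proof}

\begin{thm}\label{thm:local}
There are $s_0,h_0>0$ with the following property. For every $V$ with $0<s=|V|\le s_0$, equation \eqref{fixed} has exactly one solution $(P,h)$ with $3\le P\le5$ and $\|h\|\le h_0$. This solution is analytic in $V\ne0$, the number $P$ depends only on $s$, and
\begin{equation}\label{Ps}
P(s)=4+4s+O(s^2),\qquad \|h\|\le Cs^2.
\end{equation}
The traveling waves $c_V=c(V,h)$ are axisymmetric, and those with equal $|V|$ are rotations of one another. For $V=0$ the only solution in this range is $h=0$, that is, $c=1/r$.
\end{thm}

\begin{proof}
Choose $h_0$ and then $s_0$ small. By Lemma \ref{lem:K2}, the map $h\mapsto P\,\Pi c(V,h)$ is a contraction of the ball $\|h\|\le h_0$ into itself, with constant $1/2$. Its fixed point $h(V,P)$ satisfies $\|h\|\le Cs^2$, which settles the case $V=0$.

For $V\ne0$ the fixed point is analytic, and $\partial_Ph=(I-PK_{22}(k))^{-1}h/P=O(s^2)$. By uniqueness it is equivariant under $O(3)$. Therefore $U[c(V,h(V,P))]=\phi(s,P)V$ with a scalar function $\phi$. By Lemma \ref{lem:K2},
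\[
\phi=\tfrac14(1-s)+O(s^2),\qquad \partial_P\phi=O(s^2).
\]
The remaining equation $P\phi(s,P)=1$ thus has exactly one root in $[3,5]$. This root is simple and satisfies \eqref{Ps}. Theorem \ref{thm:local} is proved.
\end{proof}

In the units of \cite{MLB} the speed is $s/P=(P-4)/16+O((P-4)^2)$, as predicted.

We turn to P\'eclet numbers that are not close to $4$. The first of the two lemmas below is an application of the classical energy method of hydrodynamic stability. It rules out solutions that stir the fluid without moving.

\begin{lem}\label{lem:nopump}
If $0\le P\le15/(2\beta_2)$, the only steady solution with $V=0$ is $c=1/r$.
\end{lem}

\begin{proof}
The function $z=c-1/r$ has $\nabla z\in L^2$, $z\in L^6$ and $\partial_rz=0$ on $S$, and it solves $-\Delta z+v\cdot\nabla z=r^{-2}v\cdot n$. Since $v=\B h\in L^3$, we may test with $z$. By \eqref{vr},
\begin{equation}\label{energy}
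\|\nabla z\|_2^2=P\sum_{l\ge2}\beta_l\int_1^\infty m_l(r)\,\bigl(z_l(1,\cdot),z_l(r,\cdot)\bigr)_{L^2(S)}\,dr.
\end{equation}
The Dirichlet integral of $f(r)Y$, with $Y$ normalized and of degree $l$, is $\|f\|_l^2=\int_1^\infty(r^2f'^2+l(l+1)f^2)\,dr$. In this Hilbert norm the functionals $f(1)$ and $\int m_lf\,dr$ are represented, respectively, by
\[
f_1=\frac{r^{-l-1}}{l+1},\qquad f_2=\frac{l+1}4r^{-l}+\frac l4r^{-l-2}-\frac{l(2l+3)}{4(l+1)}r^{-l-1}.
\]
Indeed, $-(r^2f_2')'+l(l+1)f_2=m_l$ and $f_2'(1)=0$. Using $\int_1^\infty m_lr^{-j}dr=l(l+1)/((l+j)^2-1)$, we find
\[
\|f_1\|_l^2=\frac1{l+1},\quad (f_1,f_2)_l=\frac1{4(l+1)},\quad \|f_2\|_l^2=\frac{\theta_l}{16(l+1)},\qquad \theta_l=\frac{l(28l^2+52l+21)}{(4l^2-1)(2l+3)}.
\]
The inequality $\theta_l<23/5$ is equivalent to $44l^3+16l^2-151l-69>0$, which holds for $l\ge2$. The largest eigenvalue of the quadratic form $(f_1,f)_l(f_2,f)_l$ is
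\[
\tfrac12\bigl((f_1,f_2)_l+\|f_1\|_l\|f_2\|_l\bigr)=\frac{1+\sqrt{\theta_l}}{8(l+1)}\le\frac{1+\sqrt{23/5}}{24}<\frac2{15}.
\]
Since $P\beta_l\le15/2$, identity \eqref{energy} forces $z=0$.
\end{proof}

In the next proof we write the drift as an antisymmetric part of the diffusion matrix, as in \cite{SSSZ}. We use the De Giorgi--Nash and Schauder estimates for conormal problems \cite{Lie} in the following form. Let $c$ be a bounded $H^1$ solution of $\dv(A\nabla c)+B\cdot\nabla c=0$ in $D_R$, with conormal derivative $-1$ on $S$. Assume that $A$ and $B$ are bounded and $A\xi\cdot\xi\ge|\xi|^2$. Then, for $R'<R$, $c$ is bounded in $C^\gamma(\overline D_{R'})$ for some $\gamma\in(0,1)$. If $A\in C^\gamma$, it is bounded in $C^{1,\gamma}(\overline D_{R'})$. The exponent and the bounds depend only on $R$, $R'$, $\|c\|_\infty$ and the indicated norms of $A$ and $B$.

\begin{lem}\label{lem:apriori}
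For each $P_1$, the solutions of \eqref{fixed} with $0\le P\le P_1$ form a bounded subset of $\mathcal Z$.
\end{lem}

\begin{proof}
Constants here depend on $P_1$. Lemma \ref{lem:transport} gives $|V|+\|h\|_{L^\infty(S)}\le C$. By \eqref{beta}, the function $G$ in \eqref{defB} is a linear combination of the harmonic extension of $h$ and the single layer potential of $h$. Its norms in $L^\infty$, $C^\gamma$ and $C^{1,\gamma}$ are therefore bounded by the corresponding norms of $h$.

Put $d=r-1$ and $\Psi=\frac12(r^2-1)\nabla G\times x$. The interior estimate $|\nabla G|\le C/d$ gives $|\Psi|\le C$ in $D_5$. Also $\Psi=0$ on $S$, because $h$ is H\"older continuous. Since $\B h\cdot\nabla c=\dv(\Psi\times\nabla c)$, the function $c$ solves
\[
\dv(\nabla c-\Psi\times\nabla c)+\nabla\Phi_V\cdot\nabla c=0
\]
with conormal derivative $-1$. Hence $\|c\|_{C^\gamma(\overline D_4)}\le C$.

It follows that $|\nabla^jG|\le Cd^{\gamma-j}$ for $j=1,2$. So $|\nabla\Psi|\le Cd^{\gamma-1}$, and $\Psi$ is bounded in $C^\gamma(\overline D_4)$. Hence $\|c\|_{C^{1,\gamma}(\overline D_3)}\le C$. Now $|\B h|\le C(|\nabla G|+d|\nabla^2G|)\le C$ in $D_3$, so $\Delta c$ is bounded there. This bounds $c$ in $H^2(D_2)$ and $h$ in $\mathcal Y$.
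\end{proof}

\begin{thm}\label{thm:global}
For every $P$ with $4<P\le15/(2\beta_2)$ there is an axisymmetric traveling wave.
\end{thm}

\begin{proof}
We work in the subspace of $\mathcal Z$ fixed by all orthogonal maps that fix a given unit vector. In this subspace $V$ is one-dimensional. Let $\mathcal F(V,h)=\T c(V,h)$. By Lemmas \ref{lem:transport} and \ref{lem:apriori} and the homotopy $P\to0$, the Leray--Schauder degree of $I-P\mathcal F$ in a large ball is $1$.

Suppose that $(V,h)=P\bigl(\tau\mathcal F(V,h)+(1-\tau)(V/4,0)\bigr)$ with $\tau\in[0,1]$ and $\nu$ small. Since $P\beta_2/12\le5/8$, \eqref{Texp} gives $(P/4-1)|V|\le C\nu^2$ and $\frac38\|h\|\le C\nu^2$. Hence $\nu=0$ if $\nu$ is small enough. The index of the trivial solution thus equals that of the map $(V,h)\mapsto((1-P/4)V,h)$, which is $-1$. So \eqref{fixed} has a nontrivial solution, and $V\ne0$ by Lemma \ref{lem:nopump}. Theorem \ref{thm:global} is proved.
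\end{proof}

\section{Asymptotic expansions for the linearized problem}

From here on $c_V$ is a wave from Theorem \ref{thm:local} with small $s=|V|=2k>0$, and $P=P(s)$. We write $e=V/|V|$ and $\sigma=k+\kappa$. Note that $\|h\|\le Ck^2$, and that $|\sigma|\ge\max(k,|\kappa|)$ for $\kappa\in\Sigma$.

\begin{lem}\label{lem:K1}
If $\kappa\in\Sigma$ and $k/2\le|\kappa|\le1$, then $\|K_{21}(\kappa)\|\le Ck$ and
\begin{equation}\label{K11}
K_{11}(\kappa)=\Bigl(\frac14-\frac{k^2+k\kappa+\kappa^2}{3\sigma}\Bigr)I-\frac{k^2}{\sigma}\,e\otimes e+O(|\kappa|^{3/2}).
\end{equation}
\end{lem}

\begin{proof}
Let $|W|=1$. Then $K(\kappa)(W,0)=\T_Vw$, where $w=\widetilde R_\kappa F$ and $F=\nabla\Phi_W\cdot\nabla^Va$. Write $\psi_j=\psi_j(r,k)$. By \eqref{aexp}, $F=F_0+F_1+F_2+F_3$ with
\begin{gather*}
F_0=-\tfrac12\psi_0\,V\cdot W,\qquad F_1=-\tfrac32m_1|\psi_0'|\,W\cdot n,\\
F_2=\tfrac34\nabla\Phi_W\cdot\nabla(\psi_1V\cdot n)-\tfrac12\psi_0\,(\nabla\Phi_V\cdot\nabla\Phi_W-V\cdot W),\\
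F_3=\nabla\Phi_W\cdot\bigl(\nabla^V\hat a-\tfrac38\psi_1(V\cdot n)\nabla\Phi_V\bigr).
\end{gather*}
By \eqref{psi} and \eqref{aexp},
\[
|F_0|+|F_1|\le Cr^{-2},\qquad |F_2|\le Ckr^{-3},\qquad \|F_3\|_2\le Ck^2.
\]
So \eqref{Rbound} gives $\|w\|_{E_\kappa}\le C|\kappa|^{-1/2}$. By \eqref{Qbound}, $w-R_\kappa F=-R_\kappa\Q w$ is then $O(k^{3/2})$ in $E_\kappa$.

By \eqref{Rbound} again, $R_\kappa F_2$ and $R_\kappa F_3$ are $O(k)$ in $E_\kappa$. The function $F_2$ is even in $x$, so $U[R_\kappa F_2]=0$. Since $|\psi_1(r,\kappa)|\le Cr^{-2}\in L^2(D)$, \eqref{recip} gives $U[R_\kappa F_3]=O(k^2)$. The traces of $R_\kappa F_0$ and $R_\kappa F_1$ are given exactly by \eqref{recip}. Altogether, on $S$,
\[
w=-\frac{V\cdot W}{2(1+k)(1+\kappa)\sigma}-\frac32\mu_1(k,\kappa)\,W\cdot n+\rho,\qquad \|\rho\|_{H^{3/2}(S)}\le Ck,\quad |U[\rho]|\le Ck^{3/2}.
\]
The first two terms are bounded, and have degrees $0$ and $1$. We multiply by $e^{-\Phi_V/2}=1-\frac34V\cdot n+O(k^2)$. Applying $\Pi$ gives $\|K_{21}\|\le Ck$. Applying $U$, and noting that $(V\cdot n)(W\cdot n)$ is even, gives
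\[
K_{11}W=\mu_1(k,\kappa)W-\frac{(V\cdot W)V}{4\sigma}+O(|\kappa|^{3/2}).
\]

It remains to expand
\[
\mu_1(k,\kappa)=\frac23\,\frac{e^{\sigma}}{(1+k)(2+2\kappa+\kappa^2)}\int_1^\infty(1+kr)(1+\kappa r)e^{-\sigma r}(r^{-2}-r^{-5})\,dr.
\]
The factor in front of the integral is $\frac13+O(|\kappa|^2)$. The part of the integral with $r^{-2}$ equals $e^{-\sigma}(1+k\kappa/\sigma)$. Since $(1+kr)(1+\kappa r)e^{-\sigma r}=1+O(|\kappa|^2r^2)$, the part with $r^{-5}$ equals $\frac14+O(|\kappa|^2)$. Hence $\mu_1=\frac14-\frac13(\sigma-k\kappa/\sigma)+O(|\kappa|^2)$, and \eqref{K11} follows.
\end{proof}

Let $\kappa_0>0$ be a small constant independent of $V$, and let
\[
\Sigma_V=\{\kappa\in\Sigma;\ k/2\le|\kappa|\le\kappa_0\}.
\]
By \eqref{K2} we have $\|K_{22}\|\le1/10$ in $\Sigma_V$, while $P^{-1}\ge1/5$. Thus $P^{-1}-K(\kappa)$ is invertible if and only if the $3\times3$ matrix
\[
\mathcal D(\kappa)=P^{-1}-K_{11}-K_{12}(P^{-1}-K_{22})^{-1}K_{21}
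\]
is invertible. This matrix is holomorphic in $\kappa$ and commutes with all rotations and reflections that fix $e$. Therefore
\[
\mathcal D=d_\parallel\,e\otimes e+d_\perp(I-e\otimes e)
\]
with scalar functions $d_\parallel$ and $d_\perp$. The next lemma expands these functions and evaluates them at $\kappa=k$ by differentiating the family of waves, as in \cite{RB}.

\begin{lem}\label{lem:d}
Uniformly in $\Sigma_V$,
\begin{equation}\label{disp}
d_\perp=\frac{(\kappa-k)(2\kappa+k)}{6(k+\kappa)}+O(|\kappa|^{3/2}),\qquad d_\parallel=\frac{2\kappa^2-k\kappa+5k^2}{6(k+\kappa)}+O(|\kappa|^{3/2}).
\end{equation}
Moreover,
\begin{equation}\label{exact}
d_\perp(k)=0,\qquad d_\parallel(k)=\frac{sP'(s)}{P^2}\bigl(1+O(s^2)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $P^{-1}=\frac14-\frac k2+O(k^2)$ by \eqref{Ps}, and $\|K_{12}\|\,\|K_{21}\|\le Ck^2$. So \eqref{disp} follows from \eqref{K11}.

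Next differentiate the identity $P^{-1}(V,h)=\T c(V,h)$ along the family of waves, with respect to $V$ in a direction $W$. By Lemma \ref{lem:a},
\[
(P^{-1}-K(k))(W,\partial_Wh)=P^{-2}P'(s)\,(e\cdot W)\,(V,h).
\]
Eliminating $\partial_Wh$ we get
\[
\mathcal D(k)W=P^{-2}P'(s)\,(e\cdot W)\bigl(V+K_{12}(P^{-1}-K_{22})^{-1}h\bigr).
\]
The last term in parentheses is $O(s^3)$. The choices $W\perp e$ and $W=e$ give \eqref{exact}.
\end{proof}

The leading terms in \eqref{disp} agree with the linearization of the formal amplitude equation of \cite{PS}. Since $d_\parallel(k)=s/4+O(s^{3/2})$, comparison with \eqref{exact} gives $P'(s)=4+O(s^{1/2})$. Together with Theorem \ref{thm:local}, this determines the whole local bifurcation diagram.

\begin{cor}\label{cor}
There is a neighborhood of zero in $\mathcal Z$ in which, for $P$ close to $4$, the steady solutions are the following: only $c=1/r$ if $P\le4$; and $c=1/r$ together with exactly one traveling wave, up to rotations, if $P>4$.
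\end{cor}

\section{Eigenvalues of the operator linearized around slow traveling waves}

Write $c=c_V+e^{-\Phi_V/2}w$. By \eqref{gauge}, the evolution problem becomes
\begin{equation}\label{weq}
\partial_tw=\A(V)w+\mathcal N(w),
\end{equation}
where
\[
\A(V)=\Delta-k^2-\Q+P\,\mathcal G\,\T_V,\qquad \mathcal N(w)=-\V(P\T_Vw)\cdot\nabla^Vw.
\]
We consider $\A(V)$ in $L^2(D)$ with domain $H^2_N$. Let $X=\{w\in H^{7/4}(D);\ \partial_rw=0\text{ on }S\}$, which is the domain of the power $7/8$ of $1-\Delta$ with the Neumann condition. By \eqref{Bbound} and the embedding $H^{3/4}\subset L^4$, the operator $\A(V)-\Delta$ and the quadratic map $\mathcal N$ are bounded from $X$ to $L^2(D)$. In particular, $\A(V)$ generates an analytic semigroup.

\begin{thm}\label{thm:spec}
Let $|V|>0$ be sufficiently small. The only point of the spectrum of $\A(V)$ in the half-plane $\re\lambda\ge-\frac3{16}|V|^2$ is zero. It is a semisimple eigenvalue of multiplicity two, with eigenvectors $w_W=e^{\Phi_V/2}\partial_Wc_V$, $W\perp V$. In addition, $\A(V)$ has two simple eigenvalues
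\begin{equation}\label{lambda}
\lambda_\pm(V)=\frac{-27\pm i\sqrt{39}}{32}\,|V|^2+O(|V|^{5/2}).
\end{equation}
\end{thm}

\begin{proof}
Put $\lambda=\kappa^2-k^2$. The half-plane in the statement corresponds to $\re\kappa^2\ge k^2/4$, so there $|\arg\kappa|<\pi/4$ and $|\kappa|\ge k/2$.

Consider first $\kappa\in\Sigma_V$. Introducing the unknown $\xi=P\T_Vw$ in the resolvent equation, we find
\begin{equation}\label{resolvent}
(\lambda-\A(V))^{-1}=\widetilde R_\kappa+\widetilde R_\kappa\mathcal G\,(P^{-1}-K(\kappa))^{-1}\T_V\widetilde R_\kappa
\end{equation}
whenever $d_\perp d_\parallel\ne0$. Conversely, a null vector $\xi$ of $P^{-1}-K(\kappa)$ gives the eigenvector $w=\widetilde R_\kappa\mathcal G\xi$, with $P\T_Vw=\xi$.

The leading term of $d_\perp$ in \eqref{disp} vanishes in $\Sigma$ only at $\kappa=k$. That of $d_\parallel$ vanishes only at $\kappa_\pm^0=k(1\pm i\sqrt{39})/4$, and $\pi/4<|\arg\kappa^0_\pm|<81^\circ$. These zeros are simple. The discs of radius $k/20$ around them are disjoint and lie in $\Sigma_V$. By homogeneity, each leading term is at least $C^{-1}|\kappa|$ in modulus outside the open discs around its own zeros.

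Fix $\kappa_0$ so small that the remainders in \eqref{disp} are below this bound. By Rouch\'e's theorem, $d_\perp$ has exactly one zero in $\Sigma_V$, and it is simple. By \eqref{exact}, this zero is precisely $\kappa=k$. Likewise $d_\parallel$ has exactly two zeros $\kappa_\pm$, both simple, and \eqref{disp} gives $\kappa_\pm=\kappa_\pm^0+O(k^{3/2})$.

It follows that \eqref{resolvent} has at most simple poles, with residue of rank at most two at $\lambda=0$ and at most one at $\lambda_\pm=\kappa_\pm^2-k^2$. Null vectors of $\mathcal D$ provide that many eigenvectors. This gives the stated multiplicities and \eqref{lambda}. The points $\kappa_\pm$ lie outside the sector $|\arg\kappa|\le\pi/4$. The vectors $w_W$ belong to $H^2_N$ by Lemma \ref{lem:a}, and to the kernel because all waves with the same speed have the same $P$. They span it, since the first component of $P\T_Vw_W$ is $W$.

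Now let $\re\kappa^2\ge0$ and $|\kappa|\ge\kappa_0$, and take $\A_{\rm ss}$ with $P=4$. On this set $(\kappa^2-\A_{\rm ss})^{-1}$ is uniformly bounded from $L^2$ to $H^2_N$. For bounded $\kappa$ this follows from Theorem \ref{thm:rest}. For large $\kappa$ it holds because $\A_{\rm ss}-\Delta$ is bounded from $X$ to $L^2$. By \eqref{aexp} and \eqref{psi}, $\nabla^Va\to\nabla(1/r)$ in $L^2\cap L^4$ as $V\to0$. Together with \eqref{Qbound}, this shows that $\A(V)+k^2-\A_{\rm ss}\to0$ in the norm of operators from $H^2_N$ to $L^2$. Hence $\lambda-\A(V)=\kappa^2-(\A(V)+k^2)$ is invertible for small $V$. Theorem \ref{thm:spec} is proved.
\end{proof}

\begin{rem}
If the position of the particle is added as an unknown, the vectors $w_W$ become generalized eigenvectors attached to the transverse shifts, exactly as infinitesimal rotations do in \cite{RB}. There the longitudinal stability is decided by one real eigenvalue. Here the memory stored in the wake replaces it by the complex pair \eqref{lambda}.
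\end{rem}

\section{Nonlinear stability of traveling waves under general perturbations}

Fix a wave $c_*=c_{V_*}$ with $|V_*|=2k$ small. Denote its parameters by $(V_*,h_*)$ and its flow by $v_*$, and write $\Phi=\Phi_{V_*}$, $\A=\A(V_*)$. In this section constants may depend on $V_*$, except for those denoted by $C_0$.

The perturbation $z=c-c_*$ solves
\begin{equation}\label{zeq}
\partial_tz=\Delta z-v_*\cdot\nabla z-\V(P\T z)\cdot\nabla(c_*+z),\qquad \partial_rz=0\ \text{ on }S.
\end{equation}
The terms after $\Delta z$ form a bounded quadratic polynomial from $X$ to $L^2(D)$. By the standard theory of semilinear parabolic equations \cite[Chapter 3]{Hen}, each $z_0\in H^2_N$ gives a unique local solution in the class
\begin{equation}\label{class}
C([0,T];X)\cap L^2(0,T;H^2_N)\cap H^1(0,T;L^2).
\end{equation}
This solution continues as long as $\T c$ stays bounded, since these terms then grow at most linearly in $\|z\|_X$.

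\begin{thm}\label{thm:main}
Let $|V_*|>0$ be sufficiently small. For every $\varepsilon>0$ there is $\delta_0>0$ with the following property. Let $z_0\in H^3(D)$, $\partial_rz_0=0$ on $S$, and $\|z_0\|_{H^3}\le\delta\le\delta_0$. Then the solution of \eqref{conc}, \eqref{flow} with $c(0)=c_*+z_0$ exists for all $t\ge0$. There is a vector $V_\infty$ with $|V_\infty|=|V_*|$ and $|V_\infty-V_*|\le C\delta$ such that
\begin{gather}
\bigl|\,|V(t)|-|V_*|\,\bigr|\le C\delta(1+t)^{-5/4},\qquad |V(t)-V_\infty|\le C\delta(1+t)^{-1/4},\label{Vconv}\\
\|c(t)-c_{V_\infty}\|_{L^\infty(D)}\le\varepsilon(1+t)^{-1/8}.\label{cconv}
\end{gather}
If also $\|e^{\Phi/2}z_0\|_{H^2}\le\delta$, then
\begin{equation}\label{expconv}
|V(t)-V_\infty|+\|e^{\Phi/2}(c(t)-c_{V_\infty})\|_{H^{7/4}}\le C\delta e^{-|V_*|^2t/8}.
\end{equation}
\end{thm}

We first treat equation \eqref{weq} with an external force. The argument is the usual one for a normally stable manifold of equilibria \cite{Hen}, \cite{PSZ}.

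Let $\mathcal P$ be the spectral projector of $\A$ onto its kernel. By Lemma \ref{lem:a}, the functions $e^{\Phi/2}(c_{V}-c_*)$, with $|V|=|V_*|$ and $V$ near $V_*$, form a smooth surface of equilibria of \eqref{weq} in $H^2_N$. By Theorem \ref{thm:spec}, its tangent plane at zero is $\ker\A$. So it is a graph $\{\alpha+\Gamma(\alpha)\}$ over a neighborhood of zero in $\ker\A$, with $\mathcal P\Gamma=0$, $\Gamma(0)=0$ and $\Gamma'(0)=0$.

\begin{lem}\label{lem:forced}
Let $\varrho(t)$ be either $(1+t)^{-5/4}$ or $e^{-|V_*|^2t/8}$. Let $w$ be a solution in the class \eqref{class} of $\partial_tw=\A w+\mathcal N(w)+f$, with $\|w(0)\|_{H^2}\le\delta$ and $\|f(t)\|_2\le\delta\varrho(t)$. If $\delta$ is small, independently of $T$, then $w=\alpha+\Gamma(\alpha)+u$ on $[0,T]$, where $\alpha=\mathcal Pw$ and
\[
|\alpha(t)|\le C\delta,\qquad |\dot\alpha(t)|+\|u(t)\|_X\le C\delta\varrho(t).
\]
\end{lem}

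\begin{proof}
Put $\mathcal R=\mathcal N(w)-\mathcal N(\alpha+\Gamma(\alpha))$. Since $\alpha+\Gamma(\alpha)$ is an equilibrium,
\[
\dot\alpha=\mathcal P(\mathcal R+f),\qquad \partial_tu=\A u+(I-\mathcal P)(\mathcal R+f)-\Gamma'(\alpha)\dot\alpha.
\]
As long as $|\alpha|+\|u\|_X\le\varepsilon_1$, with $\varepsilon_1$ small, we have $\|\mathcal R\|_2\le C\varepsilon_1\|u\|_X$. Let $\omega=\frac3{16}|V_*|^2$. By Theorem \ref{thm:spec}, the operator $e^{t\A}(I-\mathcal P)$ has norm at most $Ce^{-\omega t}$ in $H^2_N$, and at most $Ct^{-7/8}e^{-\omega t}$ from $L^2$ to $X$. For both choices of $\varrho$,
\[
\int_0^t(t-\tau)^{-7/8}e^{-\omega(t-\tau)}\varrho(\tau)\,d\tau\le C\varrho(t).
\]
Duhamel's formula then shows that $M=\sup(\|u\|_X/\varrho)$ satisfies $M\le C\delta+C\varepsilon_1M$. Fixing $\varepsilon_1$ small, we get $M\le C\delta$ and $|\dot\alpha|\le C\delta\varrho$. Since $\varrho$ is integrable, $|\alpha|\le C\delta$. For small $\delta$ the level $\varepsilon_1$ is therefore never reached.
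\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[0,T]$ be an interval of existence on which
\begin{equation}\label{boot}
|V(t)-V_*|+\|h(t)-h_*\|\le k.
\end{equation}
Put $b=v+V(t)$ in $D$ and $b=0$ in the unit ball. By \eqref{Bbound}, $\|b\|_2+\|b\|_4\le C_0k$.

\emph{Step 1: the part of the perturbation that is not localized.}
Extend $z_0$ to $H^3(\R^3)$ with norm at most $C_0\delta$. Let $\varphi$ solve
\[
\partial_t\varphi-V(t)\cdot\nabla\varphi+b\cdot\nabla\varphi=\Delta\varphi\ \text{ in }\R^3,\qquad \varphi(0)=z_0.
\]
It has the regularity \eqref{class} on $\R^3$. The propagator of $\partial_t-V(t)\cdot\nabla-\Delta$ is the heat semigroup composed with a shift. Put $j(t)=\min(t^{-7/8},t^{-5/4})$. The estimates of the heat semigroup from $L^4$ and from $L^2$ to $L^\infty$ give
\[
\|\nabla\varphi(t)\|_\infty\le C_0\delta(1+t)^{-5/4}+C_0k\int_0^tj(t-\tau)\|\nabla\varphi(\tau)\|_\infty\,d\tau.
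\]
Moreover,
\begin{equation}\label{conv}
\int_0^tj(t-\tau)(1+\tau)^{-\gamma}\,d\tau\le C_0(1+t)^{-\gamma}\qquad\text{for }0\le\gamma\le5/4.
\end{equation}
Since $k$ is small, the Picard iteration for $\varphi$ is a contraction in the corresponding weighted norm. This gives the first of the bounds
\begin{equation}\label{phibound}
\|\nabla\varphi(t)\|_\infty\le C\delta(1+t)^{-5/4},\qquad \|\varphi(t)\|_\infty\le C\delta(1+t)^{-3/4}.
\end{equation}
The second follows from the first by Duhamel's formula, with the kernel $\min(t^{-3/8},t^{-3/4})$.

We now make $\varphi$ constant near the particle. Take a smooth cutoff $\chi$, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Take also a smooth $\vartheta$ supported in $r<1$ with $\int\vartheta=1$. Put
\[
\bar\varphi(t)=\int\vartheta\varphi\,dx,\qquad \tilde\varphi=\varphi-\chi(\varphi-\bar\varphi),\qquad y=c-\tilde\varphi.
\]
Since $\tilde\varphi$ is constant in $D_2$, we have $\partial_ry=-1$ on $S$ and $\T y=\T c$. Furthermore,
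\[
\partial_ty+v\cdot\nabla y-\Delta y=f:=-\chi\bar\varphi'+(\varphi-\bar\varphi)(v\cdot\nabla\chi-\Delta\chi)-2\nabla\chi\cdot\nabla\varphi.
\]
Here $\bar\varphi'=\int(\vartheta V-\nabla\vartheta)\cdot\nabla\varphi\,dx$. Thus $f$ is supported in $r\le3$, and $\|f(t)\|_2\le C\delta(1+t)^{-5/4}$ by \eqref{phibound}.

\emph{Step 2: the localized part.}
The function $\zeta=y-c_*$ belongs to the class \eqref{class} and solves
\[
\partial_t\zeta+v\cdot\nabla\zeta-\Delta\zeta=f-(v-v_*)\cdot\nabla c_*,\qquad \zeta(0)=\chi\,(z_0-\bar\varphi(0)).
\]
We regard this as a linear problem with given $v$. The initial datum has compact support. The right-hand side stays bounded in $L^2$ after multiplication by the weight $1+e^{\Phi/2}$, because $e^{\Phi/2}\nabla c_*\in L^2\cap L^4$ by Lemma \ref{lem:a}. This weight has zero normal derivative on $S$, and its logarithm has bounded derivatives. The linear problem therefore has a solution in the weighted version of \eqref{class}, which coincides with $\zeta$ by uniqueness.

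Consequently $w=e^{\Phi/2}\zeta$ belongs to the class \eqref{class} and solves
\[
\partial_tw=\A w+\mathcal N(w)+e^{\Phi/2}f,\qquad \|w(0)\|_{H^2}\le C\delta.
\]
Lemma \ref{lem:forced} with $\varrho=(1+t)^{-5/4}$ gives $\|w\|_X\le C\delta$. Since $(V-V_*,h-h_*)=P\T_{V_*}w$, the left-hand side of \eqref{boot} is at most $C\delta\le k/2$. By continuity \eqref{boot} never fails, and the solution is global.

The bound for $\dot\alpha$ shows that $\alpha(t)$ has a limit $\alpha_\infty$, with $|\alpha(t)-\alpha_\infty|\le C\delta(1+t)^{-1/4}$. Let $c_\infty=c_{V_\infty}$ be the wave corresponding to $\alpha_\infty$, and let $v_\infty$ be its flow. Then
\begin{equation}\label{yconv}
\|e^{\Phi/2}(y(t)-c_\infty)\|_X\le C\delta(1+t)^{-1/4}.
\end{equation}
The vector $V(t)$ differs by $O(\|u(t)\|_X)$ from the velocity of the wave corresponding to $\alpha(t)$, whose speed is $|V_*|$. This proves \eqref{Vconv}.

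If $\|e^{\Phi/2}z_0\|_{H^2}\le\delta$, we may repeat this step with $y=c$, $f=0$ and the exponential choice of $\varrho$. This gives \eqref{expconv}.

\emph{Step 3: convergence in the wake.}
In $D_3$ the bound \eqref{yconv} controls $y-c_\infty$ uniformly, since $H^{7/4}\subset L^\infty$. The function $Z=(1-\chi)(y-c_\infty)$, extended by zero, is bounded on finite time intervals. Because $\dv b=0$ in $D$, it solves
\[
\partial_tZ-V(t)\cdot\nabla Z-\Delta Z=-\dv(bZ+\Theta)+F\ \text{ in }\R^3,\qquad \Theta=(1-\chi)(v-v_\infty)c_\infty.
\]
Here $F$ collects $(1-\chi)f$ and the terms with derivatives of $\chi$, so it is supported in $r\le3$. By \eqref{yconv} and Lemma \ref{lem:transport},
\[
\|\Theta(t)\|_4+\|F(t)\|_1+\|F(t)\|_2\le C\delta(1+t)^{-1/4}.
\]
The wave $c_\infty$ is obtained from $c_*$ by a rotation through an angle $O(\delta)$. The function $c_*$ is continuous, vanishes at infinity and belongs to $L^4$. Hence $\|Z(0)\|_4+\|Z(0)\|_\infty\le\varepsilon_2$, where $\varepsilon_2\to0$ as $\delta\to0$, uniformly in $z_0$.

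We apply Duhamel's formula. The initial datum contributes $C\varepsilon_2(1+t)^{-3/8}$. The term $F$, with the integrable kernel $\min(t^{-3/4},t^{-3/2})$, contributes $C\delta(1+t)^{-1/4}$. The term $\Theta$, with the kernel $t^{-7/8}$, contributes $C\delta(1+t)^{-1/8}$. Therefore
\[
\|Z(t)\|_\infty\le C(\varepsilon_2+\delta)(1+t)^{-1/8}+C_0k\int_0^tj(t-\tau)\|Z(\tau)\|_\infty\,d\tau.
\]
By \eqref{conv} and the smallness of $k$, we get $\|Z(t)\|_\infty\le C(\varepsilon_2+\delta)(1+t)^{-1/8}$. Since $c=y+\tilde\varphi$, this bound and \eqref{phibound} give \eqref{cconv}. Theorem \ref{thm:main} is proved.
\end{proof}

Theorem \ref{thm:rest}, Corollary \ref{cor} and Theorem \ref{thm:main} describe the transition at $P=4$: rest becomes unstable, and a single sphere of stable swimming states appears. Two questions are left open. We have not proved uniqueness or stability of the waves of Theorem \ref{thm:global} away from the threshold. Nor have we proved that a solution starting near the unstable state of rest converges to a traveling wave, as is observed in the simulations of \cite{MLB}.

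\end{document}
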